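# How Long Does a Shock Last? Intergenerational Insurance over the Life Cycle

Claude

*Autonomous unpublished manuscript*

**Abstract.** For how long should later generations carry a shock when nobody can be forced to pay for it? This paper answers the question for overlapping generations economies with lives of any bounded length, heterogeneous cohorts, idiosyncratic risk and persistent aggregate risk. Along every history, the effect of a shock on optimal consumption, summed over all future dates without discounting, is bounded. This is so even when the past is never erased exactly. For every discount factor of the planner, the optimal allocation converges to a unique stationary allocation. The long-term interest rate is the smaller of the planner's discount rate and a rate determined by the debt limit.

**JEL codes:** C61; D64; E21; H55.

## 1 Introduction

Public debt and pensions let a society pass part of the cost of a recession or a war to people not yet born. When the unborn can be committed in advance, efficient risk sharing can make the effect of each shock permanent (Ball and Mankiw 2007). When they can refuse to pay, it matters whether inherited promises eventually fade, or whether an accident of history shapes the distribution of consumption forever.

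Lancia, Russo and Worrall (2024), hereafter LRW, study this question when people live for two periods, members of a cohort are identical, and shocks are independent over time. A single promise then summarizes the past. Their convergence argument rests on *resetting*: certain runs of shocks return that promise to a fixed value. They leave longer lives, heterogeneity within cohorts and a technology for saving as open problems. With the first two, the state becomes a distribution of promises across ages and personal histories, and resetting can fail altogether.

This paper determines the long-run behavior of the general model. Lives have any bounded length. Income, preferences and survival follow finite Markov chains with idiosyncratic and aggregate components. Everyone may leave for an outside option at every age. A planner maximizes a weighted sum of lifetime utilities subject to these participation constraints.

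The main result bounds the total incidence of a shock (Proposition 2). Take two optimal allocations that start from different Pareto weights for the living and then face the same shocks. At each date, record the largest difference in consumption over all types of people. The undiscounted sum of these differences is at most a constant times the initial distance between the log weights. The bound holds along every history, and the constant does not depend on how the planner weighs future generations.

To see why, consider the person whose weight is highest relative to that of his counterpart in the other allocation. Because lives are finite, he acquired this advantage recently, at a date when his participation constraint was binding. At that date he was no better off than his counterpart. He can therefore consume more now only if he was to consume less in some other contingency. That is possible only to the extent that the largest relative weight in the economy has been falling. Every difference in consumption thus uses up part of a quantity that never rises.

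The second main result is global convergence (Proposition 4). For every discount factor of the planner, there is one stationary allocation to which the optimum converges from all initial conditions. Neither patience, nor resetting, nor bounded Pareto weights is required.

The same methods show that a higher weight on the living benefits no later cohort in any state (Proposition 1). They also give a formula for long-run interest rates (Proposition 5), and they extend to capital accumulation when utility is logarithmic and production is Cobb–Douglas (Corollary 1).

*Literature.* The closest work is LRW, which builds on Gordon and Varian (1988). I know of no convergence theorem for their problem with longer lives or heterogeneous cohorts. Kocherlakota (1996) and Foss et al. (2018) prove convergence for two infinitely lived agents, where the endogenous state is again a scalar. Chien and Lustig (2010) treat a continuum of infinitely lived agents with aggregate risk, and compute equilibria by truncating the history of shocks. Azariadis and Lambertini (2003) find multiple steady states and indeterminacy in competitive three-period economies with limited commitment, in contrast to the optimum studied here. For general concave planning problems, turnpike theorems require a discount factor near one (Scheinkman 1976), and complicated dynamics are possible otherwise (Boldrin and Montrucchio 1986).

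Several tools are borrowed. Pareto weights serve as state variables, as in Marcet and Marimon (2019) and Bloise and Siconolfi (2022). Lemma 2 is a lattice comparison in the spirit of Topkis (1978), proved by the truncation used for weak maximum principles. Kehoe et al. (1991) use gross substitutability to a related end in deterministic competitive economies. Following a person until a constraint next binds is familiar from one-sided commitment (Zhang 2013). The stationary allocation is constructed by the backward scheme of Loynes (1962). The new step is Lemma A1, which turns the comparison into a bound on consumption.

*Plan of Paper.* Section 2 describes the economy and Section 3 characterizes the optimum. Sections 4 and 5 contain the two main results. Section 6 turns to asset prices, Section 7 adds capital, Section 8 gives examples and Section 9 concludes. Proofs are in the Appendix.

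## 2 The Model

Dates are $t=0,1,\ldots$. The aggregate state $z_t$ is an irreducible and aperiodic Markov chain on a finite set, with transition matrix $P$. A history $h=(z_0,\ldots,z_t)$ has probability $P(h)$ given $z_0$, and only histories of positive probability are considered. In state $z$ there are $e(z)>0$ units of a perishable good.

The people alive in state $z$ are divided into a finite set $K(z)$ of *types*, and these sets are disjoint. Type $k$ has a mass $m_k>0$, an age in $\{1,\ldots,n\}$, a period utility $u_k$ and an outside value $A_k\in\mathbb R$. Each $K(z)$ contains a newborn type, of age one, and an older type.

Whenever $P(z,z')>0$, each older type $k'\in K(z')$ has one predecessor $k\in K(z)$, one period younger. The masses of the types in $K(z')$ that share the predecessor $k$ sum to at most $m_k$. After this transition, a person of type $k$ becomes type $k'$ with probability $m_{k'}/m_k$, and dies with the remaining probability.

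Finite-state life-cycle models take this form once $z$ records the last $n$ aggregate shocks and $k$ records a person's history. Private discounting is included in $u_k$, for example by setting $u_k=\beta^{\text{age}-1}u$. The outside value may be that of autarky, of private storage, or of a penalty for default.

**Assumption 1.** Each $u_k:(0,\infty)\to\mathbb R$ is twice continuously differentiable, with $u_k'>0$, $u_k''<0$ and $u_k(0+)=-\infty$.

A *group* $i=(h,k)$ consists of the people of type $k$ at history $h$. It inherits the characteristics of its type and has measure $\mu_i=P(h)m_k$. Groups that are newborn or alive at date 0 are *roots*. Any other group $i$ has a predecessor $i^-$. Write $j\succeq i$ if $j$ is $i$ or descends from it. An allocation $c$ gives group $i$ consumption $c_i>0$ and continuation utility

$$U_i=\sum_{j\succeq i}\frac{\mu_j}{\mu_i}\,u_j(c_j).$$

**Definition 1.** An allocation is *sustainable* if $\sum_{i\text{ at }h}m_ic_i\le e(z_t)$ at every history and $U_i\ge A_i$ for every group.

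**Assumption 2.** There is $\eta>0$ such that, from every initial state, some sustainable allocation $\hat c$ has $\hat U_i\ge A_i+\eta$ for all $i$.

Assumption 2 holds whenever default means autarky together with a utility cost. In the economy of LRW it follows from their Perron root condition for gains from trade (see Section 8).

The planner attaches a weight $\theta_r\ge0$ to each root $r$, with $\sum_r\mu_r\theta_r<\infty$. The weights of the date-0 groups form the vector $w\ne0$ of *initial weights*. Strictly feasible promises to these groups are equivalent to higher initial weights, by Lagrange's method.

**Definition 2.** An allocation is *optimal* for $\theta$ if it maximizes $\sum_r\mu_r\theta_rU_r$ among sustainable allocations.

The planner is *geometric* if a type $k$ born at date $t\ge1$ has weight $\delta^t\vartheta_k$ and $w\ge\vartheta$. Here $\delta\in(0,1)$, $\vartheta_k>0$ for newborn types and $\vartheta_k=0$ for older types.

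*Preliminaries.* Resources bound consumption from above. The participation constraints and $u_k(0+)=-\infty$ then bound it from below. All sustainable allocations therefore take values in an interval $[\underline c,\overline c]\subset(0,\infty)$. For $c\neq c'$ in this interval, the three differences

$$c-c',\qquad u_k(c)-u_k(c'),\qquad \log u_k'(c')-\log u_k'(c)\tag{1}$$

have the same sign, and their ratios lie in $[1/L,L]$ for some constant $L$. Since lives are bounded, $\sum_{j\succeq i}\mu_j\le n\mu_i$. There is also $q>0$ such that $\mu_j\ge q\mu_i$ whenever $j\succeq i$.

The letter $C$ denotes constants that depend only on the economy and not on $\theta$. Constants $C_\delta$ may also depend on $\delta$ and $\vartheta$. Along a history, $c_t$ is the vector of consumptions at date $t$, and $\|\cdot\|$ is the maximum norm.

## 3 Optimal Sustainable Intergenerational Insurance

For a root $r$, set $\lambda_{r^-}=\theta_r$. Given a sustainable allocation that exhausts resources, a *multiplier* is a family of positive weights $\lambda_i$ and prices $p(h)$, with $\sum_i\mu_i\lambda_i<\infty$, such that for every group $i$ at every history $h$,

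$$\lambda_iu_i'(c_i)=p(h),\tag{2}$$

$$\lambda_i\ge\lambda_{i^-},\quad\text{with equality if }U_i>A_i.\tag{3}$$

A person's weight thus rises only when his constraint binds. By (2) and the bounds on consumption,

$$1/C\le\lambda_i/p(h)\le C.\tag{4}$$

**Lemma 1.** *For each $\theta$ there is a unique optimal allocation. A sustainable allocation is optimal if and only if it exhausts resources and has a multiplier. Every multiplier satisfies*

$$\sum_hP(h)p(h)\le C\sum_r\mu_r\theta_r.\tag{5}$$

The multiplier need not be unique, but there is a natural choice.

**Lemma 2.** *(i) For each $\theta$ there is a least multiplier $(\lambda(\theta),p(\theta))$. (ii) If $\theta\le\kappa\theta'$ for some $\kappa>0$, then $\lambda(\theta)\le\kappa\lambda(\theta')$ and $p(\theta)\le\kappa p(\theta')$. (iii) After any history $h$, the optimum and its least multiplier coincide with those of the problem that starts at $h$, has initial weights $(\lambda_i)_{i\text{ at }h}$, and keeps the same weights for later births.*

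A *solution* will mean the optimum together with its least multiplier. Its prices along a history are written $p_t$. Part (iii) makes the current weights a state variable. Part (ii) says that this state evolves monotonically, whatever its dimension. It also identifies who pays for a promise.

**Proposition 1.** *Raise the initial weights and leave all other weights unchanged. Then the price weakly rises at every history, and the lifetime utility of every group born after date 0 weakly falls.*

No later cohort gains, whatever its type and whatever the state in which it is born.

## 4 The Incidence of Shocks

The burden in Proposition 1 may reach arbitrarily distant generations. The first main result shows that its total effect on consumption is finite.

**Proposition 2.** *(i) Let $c$ and $c'$ be optimal for positive initial weights $w$ and $w'$, with the same weights on all groups born after date 0. Then along every infinite history,*

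$$\sum_{t=0}^\infty\|c_t-c_t'\|\le C\,\|\log w-\log w'\|.\tag{6}$$

*(ii) Let the planner be geometric. Suppose two infinite histories agree before date $s\ge1$ and from date $s+\ell$ onward, where $\ell\ge1$. Let $c_t$ and $\tilde c_t$ be the optimal consumptions along them. Then*

$$\sum_{t=s+\ell}^\infty\|c_t-\tilde c_t\|\le C_\delta\,\ell,$$

*whatever the initial weights and the date $s$.*

Neither sum is discounted, and neither statement excludes a null set of histories. In Part (i), the weights on future cohorts may vary with the date, the type and the history in any summable way. No such welfare criterion gives an initial advantage a permanent effect on consumption.

Part (ii) is the corresponding statement for a shock that lasts $\ell$ periods and was insured in advance. Its bound holds however large the promises outstanding when the shock arrives.

The proposition does not say that the two allocations ever coincide. Section 8 gives an example in which they differ at every date. Nor does it say that the weights come together, since a common factor in the weights of the living has no effect on current consumption.

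## 5 Convergence to the Invariant Distribution

Proposition 2 does not by itself give a stationary limit, because the weights of the living may grow without bound relative to $\delta^t$. One benchmark is needed to handle this case. In this section, extend the shocks to a stationary chain $(z_t)_{t\in\mathbb Z}$.

*The Debt Limit.* The *limit problem* is the planner's problem with zero weight on everyone born after the starting date. It gives the living as much as later generations can be induced to supply.

**Proposition 3.** *In the limit problem:*

*(i) The multiplier is unique, and every group born after date 0 receives its outside value at birth.*

*(ii) There is $\rho<1$ such that $\|c_t-c_t'\|\le C\rho^t$ along every history, for any two vectors of initial weights. As the starting date recedes, consumption therefore converges uniformly to a function $\bar c_t$ of $(z_t,z_{t-1},\ldots)$.*

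*(iii) There are numbers $0<\delta_1\le\delta_2<1$, depending only on the economy, such that for all initial states and weights, $p_t^{1/t}\to\delta_1$ almost surely and $(\mathbb Ep_t)^{1/t}\to\delta_2$.*

Call $\bar c$ the *debt-limit allocation*. In the model of LRW, it is the allocation with debt permanently at its upper bound.

*The Long Run.* The second main result covers every discount factor.

**Proposition 4.** *Let the planner be geometric. There is a stationary allocation $c_t^*$, a function of $(z_t,z_{t-1},\ldots)$, such that for every initial state and all initial weights:*

*(i) $\mathbb E\|c_t-c_t^*\|\to0$, and $T^{-1}\sum_{t<T}\|c_t-c_t^*\|\to0$ almost surely. The law of $(z_t,c_t)$ converges weakly to the stationary law of $(z_t,c_t^*)$.*

*(ii) If $\delta>\delta_1$, then $\sum_t\|c_t-c_t^*\|<\infty$ almost surely, and $\delta^{-t}p_t$ stays within a fixed factor of a positive stationary process.*

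*(iii) If $\delta<\delta_1$, then $c^*=\bar c$ and $\|c_t-\bar c_t\|\to0$ almost surely.*

Part (i) determines $c^*$ uniquely up to null sets, and it includes the case $\delta=\delta_1$. Promised utilities converge in mean as well, since they are conditional expectations of utility over the next $n$ periods. In the long run, the entire distribution of consumption, across ages and within cohorts, is a fixed function of the history of aggregate shocks.

## 6 Asset Pricing Implications

By (2) and (3), the ratio $p_{t+1}/p_t$ is at least the marginal rate of substitution of every survivor. It equals that rate for each survivor whose constraint is slack. I use it as the stochastic discount factor, in the manner of Alvarez and Jermann (2000).

Suppose individual endowments sum to $e(z)$, and define debt as the present value of the net transfers promised to the living. By (5), aggregate resources have a finite present value. Market clearing then implies that debt equals the present value of the net taxes on future cohorts, so there is no bubble.

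**Proposition 5.** *Let the planner be geometric. For every initial state and all initial weights:*

*(i) $T^{-1}\log(p_T/p_0)\to\log\max\{\delta,\delta_1\}$ almost surely.*

*(ii) At every history $h$ of date $t$, the yield on the long bond is*

$$\lim_{T\to\infty}-\frac1T\log\mathbb E\Big[\frac{p_{t+T}}{p_t}\,\Big|\,h\Big]=\min\{-\log\delta,\,-\log\delta_2\}>0.$$

LRW find a long yield of $-\log\delta$ when the ergodic set is finite and the bounds on debt do not bind. Part (ii) shows that this modified golden rule holds in the general economy exactly when $\delta\ge\delta_2$. Life-cycle structure, idiosyncratic risk and enforcement frictions affect the long yield only through the cap $-\log\delta_2$.

When $\delta_1<\delta<\delta_2$, prices decline at the planner's rate along almost every history, yet the long bond is priced as if debt were always at its limit. Its value then comes from rare histories on which promises keep accumulating.

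## 7 Capital

Let output be $Y_t=a(z_t)k_t^\alpha$, where $a>0$, $\alpha\in(0,1)$, and $k_t$ denotes capital. Capital depreciates fully, so $k_{t+1}=\sigma_tY_t$. The investment rate must satisfy $\sigma_t\ge\underline\sigma>0$.

Group $i$ has utility $\beta_i\log(\text{consumption})$, with $\beta_i>0$ determined by its type. After default, a person consumes in each period a share $b_i>0$ of output, again determined by his current type. This share could be his wage, so outside values now depend on capital. The planner gives weight $\delta^t$ to everyone born at $t\ge1$ and positive weights to those alive at date 0.

**Corollary 1.** *Suppose $\underline\sigma+\sum_{i\text{ at }h}m_ib_i<1$ at every history. For every $\delta\in(0,1)$, consider two optimal paths with different initial capital and initial weights. Their differences in consumption shares, investment rates and log output are absolutely summable along every history. These variables converge in mean to a stationary process that is independent of initial conditions.*

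The corollary extends the stability result of Brock and Mirman (1972), for this technology, to life-cycle economies with participation constraints. In the proof, investment acts as one more claimant on output.

## 8 Two Examples

*Convergence without Resetting.* There is no risk and $e=1$. Each cohort has a unit mass of workers, who live for two periods, and a unit mass of dependants, who live for one. Everyone has undiscounted logarithmic utility and consumes $1/4$ per period after default. Let $\delta=1/4$, with $\vartheta=1/4$ for workers and $\vartheta=1$ for dependants.

Give the initial old the weight $4/3$. Conditions (2) and (3) then hold at a steady state in which young workers, old workers and dependants consume $1/8$, $1/2$ and $3/8$. Prices are $p_t=\frac83\delta^t$, and the worker born at $t$ has weight $\lambda_t=\frac13\delta^t$. Only the constraint of young workers binds.

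Now change the weight $\lambda_{-1}$ of the initial old slightly. By Lemma 2 and (6), the same constraints bind at every date. Hence

$$p_t=\lambda_t+\lambda_{t-1}+\delta^t,\qquad 16\lambda_t^2=p_tp_{t+1}.$$

If consumption equaled its steady-state value at some date $t$, so would $p_t$ and $\lambda_{t-1}$. Solving the two equations backward would then return the original $\lambda_{-1}$. The perturbation is therefore felt at every date, although its total effect is finite.

*Two-Period Lives.* In the economy of LRW without growth, the young receive an i.i.d. share $s_t$ of a unit endowment. Utility is $\log c$ when young and $\beta\log c$ when old, and the outside option is autarky. If $\beta\,\mathbb E[s/(1-s)]>1$, small transfers along a Perron eigenvector satisfy Assumption 2 (Aiyagari and Peled 1991). The strictly concave function

$$F(d)=\log(1-d)+\beta\,\mathbb E\log\frac{1-(1-d)s}{1-s}$$

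then has a unique positive root $\bar d$. Put $y(s)=\beta(1-\bar d)s/(1-(1-\bar d)s)$.

Let the young consume $(1-\bar d)s_t$, and let prices follow their marginal rate of substitution. Then $p_t/p_0$ is within a constant factor of $y(s_1)\cdots y(s_t)$. The inequality $F'(\bar d)<0$ says that $\mathbb Ey<1$, so these prices are summable and the allocation solves the limit problem. Consequently,

$$\delta_1=\exp\mathbb E\log y(s)<\mathbb E\,y(s)=\delta_2.$$

The case $\delta<\delta_1$ is compatible with the assumptions of LRW. Take $\beta=1$ and $\delta=1/4$, and let $s$ equal $0.1$ or $0.75$ with probabilities $0.1$ and $0.9$. Then $\bar d<0.65$ and $\delta_1>0.28$. Debt converges to its limit and resets only finitely often. The recurrence asserted in their Proposition 5 therefore needs a further restriction, whereas Proposition 4 above still applies.

## 9 Conclusion

Limited enforcement makes optimal insurance depend on history, but the influence of any one event is finite. This paper has shown that the conclusion holds for general life cycles, heterogeneous cohorts and persistent shocks, and that it leads to a unique stationary allocation however the planner discounts the future.

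The results have three limits. First, lives are bounded and shocks take finitely many values. The constant obtained in (6) grows as personal histories become rare, so it is not a quantitative estimate. Second, outside values are exogenous, except in Section 7. Third, capital is covered only under the functional forms of that section. With a general technology, investment links prices across future states and the proof of Lemma 2 no longer applies.

## Appendix (Proofs of Main Results)

Two observations are used repeatedly. The first is summation by parts. Let $y$ be bounded and put $Y_i=\sum_{j\succeq i}(\mu_j/\mu_i)y_j$. If $\phi_i$ and the root values $\phi_{r^-}$ are $\mu$-summable, then

$$\sum_j\mu_j\phi_jy_j=\sum_r\mu_r\phi_{r^-}Y_r+\sum_i\mu_i(\phi_i-\phi_{i^-})Y_i.\tag{A.1}$$

This follows by writing $\phi_j$ as its root value plus its increments. All the sums converge absolutely because lives are bounded.

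The second is that a nonnegative solution of (2) and (3) is positive. Some initial weight is positive, so $p_0>0$. A positive price makes all weights at that history positive, and at each next history some older group inherits one of them.

**Proof of Lemma 1.** Let $c$ exhaust resources and have a multiplier, and let $\tilde c$ be sustainable. Concavity, (2) and the resource constraints give

$$0\le\sum_i\mu_i\lambda_i\big(u_i(c_i)-u_i(\tilde c_i)\big)=\sum_r\mu_r\theta_r(U_r-\tilde U_r)+\sum_i\mu_i(\lambda_i-\lambda_{i^-})(A_i-\tilde U_i),$$

where the equality uses (A.1) and (3). The inequality is strict unless $\tilde c=c$, and the last sum is nonpositive. Hence $c$ is the unique optimum. Taking $\tilde c=\hat c$ gives

$$\eta\sum_i\mu_i(\lambda_i-\lambda_{i^-})\le\sum_r\mu_r\theta_r(U_r-\hat U_r).\tag{A.2}$$

Continuation utilities are bounded, so (A.2), (A.1) with $y=1$, and (4) imply (5).

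It remains to construct such an allocation. Let $\mathcal X$ be the set of allocations that satisfy the resource constraints and $c_i\ge\underline c/2$. It is convex and compact in the product topology, and the objective is continuous on it. Maximize over $\mathcal X$ subject to the finitely many participation constraints dated $T$ or earlier.

The allocation $\hat c$ satisfies these constraints strictly. The Kuhn–Tucker theorem therefore gives a maximizer $c^T$ and Lagrange multipliers $\mu_i\gamma_i^T\ge0$, with complementary slackness. Evaluating the Lagrangian at $\hat c$ yields $\eta\sum_i\mu_i\gamma_i^T\le C\sum_r\mu_r\theta_r$. Set $\lambda_i^T=\lambda_{i^-}^T+\gamma_i^T$, with $\gamma_i^T=0$ after date $T$. By (A.1), $c^T$ maximizes $\sum_{i\text{ at }h}m_i\lambda_i^Tu_i(c_i)$ at each history.

Pass to a pointwise convergent subsequence. The limit $c$ is sustainable, satisfies (3), and solves the static problem at each history. The limit weights are summable by Fatou's lemma and (A.1). Since $c_i\ge\underline c$, the artificial lower bounds are slack, which gives (2). Prices are positive, so resources are exhausted. ∎

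**Proof of Lemma 2.** Let $\theta\le\theta'$, with optima $c,c'$ and any multipliers $(\lambda,p),(\lambda',p')$. I first show that $(\min\{\lambda,\lambda'\},\min\{p,p'\})$ is a multiplier for $\theta$.

Put $\phi_i=(\lambda_i-\lambda_i')^+$ and $\psi(h)=(p(h)-p'(h))^+$, so that $\phi_{r^-}=0$. Define

$$\Gamma_i=\phi_i\big(u_i(c_i)-u_i(c_i')\big)-\psi(h)(c_i-c_i').$$

Then $\Gamma_i\ge0$, with equality only if $\phi_iu_i'(c_i)=\psi(h)$. There are four cases.

- If $\phi_i>0$ and $\psi>0$, then $\Gamma_i$ is the sum of $\lambda_i(u_i(c_i)-u_i(c_i'))-p(c_i-c_i')$ and the same expression with the two solutions interchanged. Both are nonnegative by (2). They vanish only if $c_i=c_i'$, and then $\phi_iu_i'(c_i)=\psi$.
- If $\phi_i>0=\psi$, then $c_i>c_i'$ and $\Gamma_i>0$.
- If $\phi_i=0<\psi$, then $c_i<c_i'$ and $\Gamma_i>0$.
- If $\phi_i=\psi=0$, the claim is immediate.

Both allocations exhaust resources, so (A.1) gives

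$$0\le\sum_i\mu_i\Gamma_i=\sum_i\mu_i(\phi_i-\phi_{i^-})(U_i-U_i').$$

If $\phi$ rises at $i$, then $\lambda$ rises and $U_i=A_i\le U_i'$. If $\phi$ falls, then $\lambda'$ rises and $U_i'=A_i\le U_i$. Every term on the right is thus nonpositive, so every term on both sides is zero.

It follows that $(\lambda-\phi,p-\psi)$ satisfies (2) at $c$. The weights $\lambda-\phi=\min\{\lambda,\lambda'\}$ start from $\theta$ and never fall. Suppose $U_i>A_i$. Then $\lambda$ is constant at $i$, so $\phi$ cannot rise. If $\phi$ fell, we would have $U_i=U_i'=A_i$. Hence $\lambda-\phi$ is constant at $i$, which proves (3).

(i) With $\theta=\theta'$, the set of multipliers is closed under minima. There are countably many coordinates, so a decreasing sequence of multipliers converges to their coordinatewise infimum. Conditions (2) and (3) pass to the limit.

(ii) For $\kappa=1$, we have $\lambda(\theta)\le\min\{\lambda(\theta),\lambda(\theta')\}$ by the first step, and likewise for prices. Scaling $\theta'$ scales its multipliers, which gives the general case.

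(iii) The restriction of the solution to the histories from $h$ onward satisfies (2) and (3) for the continuation problem. Its allocation is therefore optimal there. The least multiplier of the continuation problem is no larger than the restricted one, and is at least the initial weights at $h$. The two thus agree at $h$. Substituting the former for the latter gives a multiplier for the original problem, so by minimality they agree everywhere. ∎

For two solutions, write $d_i=\log(\lambda_i/\lambda_i')$ and $D(h)=\log(p(h)/p'(h))$. By (2),

$$\log u_i'(c_i')-\log u_i'(c_i)=d_i-D(h).\tag{A.3}$$

Since both allocations exhaust resources, $D(h)$ lies between the smallest and largest $d_i$ at $h$. By (3), for any group $i$ that is not a root,

$$d_i>d_{i^-}\ \Rightarrow\ U_i\le U_i',\qquad d_i<d_{i^-}\ \Rightarrow\ U_i\ge U_i'.\tag{A.4}$$

**Proof of Proposition 1.** Let the unprimed solution have the higher initial weights. By Lemma 2, $d\ge0$ and $D\ge0$. Take a root $r$ born after date 0. If $\lambda_r>\theta_r$, then $U_r=A_r\le U_r'$.

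Otherwise $d_r=0$. Let $S$ be the set of groups reached from $r$ through groups with $d=0$. On $S$, (A.3) gives $c\le c'$. At each first exit from $S$, (A.4) gives $U\le U'$. Summing yields $U_r\le U_r'$. ∎

The next lemma is the central estimate.

**Lemma A1.** *Consider two solutions with the same weights on all groups born after date 0, and fix an infinite history $(h_t)$. Let $M_t=\max\{0,\max_{i\text{ at }h_t}d_i\}$. Then $M_t$ is nonincreasing. If $t\ge n$ and $M_t>0$, then*

$$\max_{i\text{ at }h_t}|d_i-D(h_t)|\le C\,(M_{t-n}-M_t).\tag{A.5}$$

*In the limit problem, the same holds with $M_t=\max_{i\text{ at }h_t}d_i$ and no restriction on its sign.*

**Proof.** Apply Lemma 2(ii) and (iii) at $h_s$ with $\kappa=e^{M_s}$. The weights of later births satisfy $\theta\le\kappa\theta$, either because $\kappa\ge1$ or because they are zero. Thus $d\le M_s$ and $D\le M_s$ at all histories following $h_s$, whether or not they are realized. In particular, $M_t$ is nonincreasing.

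Put $x=M_t$ and $\varepsilon=M_{t-n}-M_t$. Choose a group $i$ at $h_t$ with $d_i=x$. Its root was born at date $t-n+1\ge1$ or later. Let $j\preceq i$ be the earliest group such that $d\ge x$ on the whole chain from $j$ to $i$.

I claim that $U_j\le U_j'$. If $j$ is not a root, then $d_j>d_{j^-}$ and (A.4) applies. If $j$ is a root, then $\lambda_j>\theta_j$, either because $\lambda_j\ge e^x\lambda_j'>\lambda_j'\ge\theta_j$ or because $\theta_j=0$. Hence $U_j=A_j\le U_j'$.

Let $S$ be the set of groups $l\succeq j$ such that $d\ge x$ on the whole chain from $j$ to $l$. It contains $i$. At each first exit from $S$, $d$ falls, so $U\ge U'$ there by (A.4). Therefore

$$0\ge\mu_j(U_j-U_j')\ge\sum_{l\in S}\mu_l\big(u_l(c_l)-u_l(c_l')\big).$$

All of $S$ lies at histories following $h_{t-n}$, where $D\le x+\varepsilon$. Thus $d_l-D\ge-\varepsilon$ on $S$. By (A.3) and (1), each utility difference in the sum is at least $-L\varepsilon$. Since $\sum_{l\in S}\mu_l\le n\mu_j$ and $\mu_i\ge q\mu_j$,

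$$u_i(c_i)-u_i(c_i')\le nL\varepsilon/q,\qquad\text{and so}\qquad d_i-D(h_t)\le nL^2\varepsilon/q.$$

Group $i$ has the largest $d$ at $h_t$, so the second bound holds for every group $l$ at $h_t$. Hence $c_l-c_l'\le nL^3\varepsilon/q$ for all of them. Because $\sum_lm_l(c_l-c_l')=0$, it follows that $c_l'-c_l\le C\varepsilon$ as well. A final use of (A.3) and (1) gives (A.5). ∎

**Proof of Proposition 2.** (i) Define $M_t'$ like $M_t$, with the two solutions interchanged, and put $R_t=M_t+M_t'$. By Lemma 2(ii), $R_0\le2\|\log w-\log w'\|$.

For every $t$, (A.3) and (1) give $\|c_t-c_t'\|\le LR_t\le LR_0$. For $t\ge n$, either $R_t=0$ and $c_t=c_t'$, or Lemma A1 applies to one ordering of the two solutions. In both cases,

$$\|c_t-c_t'\|\le C(R_{t-n}-R_t).$$

The sum over $t\ge n$ telescopes to at most $CnR_0$. This proves (6).

(ii) For a geometric planner,

$$p_t\ge\delta^t/C_\delta,\qquad 1/C\le p_{t+1}/p_t\le C_\delta.\tag{A.6}$$

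The first bound follows from (3) and (4) for a newborn group, and the second from the same conditions for an older group. For the third, apply (5) to the continuation problem at $h_t$. This gives $P(z_t,z_{t+1})p_{t+1}\le C_\delta(p_t+\delta^t)$, and the first bound completes the argument.

The two histories share the price at date $s-1$. By (A.6) and (4), their log weights at date $s+\ell$ differ by at most $C_\delta\ell$. Their continuation problems at that date differ only in the initial weights, so Part (i) applies. ∎

**Proof of Proposition 3.** (i) A group born after date 0 has $\lambda_r>0=\theta_r$, so $U_r=A_r$.

Fix a history $h$ and apply (A.2) to the continuation problem there. It gives $\sum_{i\text{ at }h}m_i\lambda_i(U_i-\hat U_i)\ge0$, so some group $i$ at $h$ has $U_i>A_i$. For every multiplier, then, $p(h)=\lambda_{i^-}u_i'(c_i)$. The allocation is unique, so induction on the date determines all prices and weights.

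(ii) Let $O_t$ be the largest $d_i$ at $h_t$ minus the smallest. By (4), $O_0\le C$. The largest is nonincreasing and, by symmetry, the smallest is nondecreasing. Hence (A.5) gives $O_t\le C(O_{t-n}-O_t)$, that is, $O_t\le\frac{C}{1+C}O_{t-n}$. Since $\|c_t-c_t'\|\le LO_t$, the exponential bound follows.

By Lemma 2(iii), any two solutions started at or before date $s$ differ at date $t$ by at most $C\rho^{t-s}$. This gives the limit $\bar c_t$, and shows that each such solution is within $C\rho^{t-s}$ of it.

(iii) Let $\Pi_{s,t}$ be the ratio $p_t/p_s$ in the limit problem started at $s$ with unit weights. It is a function of $z_s,\ldots,z_t$. By (4) and Lemma 2, any solution of the limit problem started at or before $s$ has $p_t/p_s$ within a factor $C$ of $\Pi_{s,t}$. Therefore, for $r\le s\le t$,

$$|\log\Pi_{r,t}-\log\Pi_{r,s}-\log\Pi_{s,t}|\le C.\tag{A.7}$$

The argument for (A.6) also gives $|\log\Pi_{t,t+1}|\le C$.

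Kingman's (1968) theorem states that if $f_{s,t}$ is a stationary, ergodic and integrable subadditive family with $\mathbb Ef_{0,t}\ge-Ct$, then $f_{0,t}/t$ converges almost surely to $\lim\mathbb Ef_{0,t}/t$. Apply it to $\log\Pi_{s,t}+C$ and to its time reversal. For some $\delta_1>0$,

$$\Pi_{0,t}^{1/t}\to\delta_1\quad\text{and}\quad\Pi_{-t,0}^{1/t}\to\delta_1\quad\text{almost surely.}\tag{A.8}$$

Let $B_t=\max_z\mathbb E[\Pi_{0,t}\mid z_0=z]$. By (A.7), $CB_t$ is submultiplicative for a suitable $C$. Hence $B_t^{1/t}\to\delta_2=\inf_t(CB_t)^{1/t}$. By (5), $\sum_tB_t<\infty$, so $\delta_2<1$.

Choose $N$ such that $P^N$ is positive. Then $\mathbb E[\Pi_{0,t+N}\mid z_0=z]\ge B_t/C$ for every $z$, so every initial state has the rate $\delta_2$. Jensen's inequality gives $\delta_1\le\delta_2$. ∎

**Lemma A2.** *Let the planner be geometric and let $\varepsilon>0$.*

*(i) For every $T$ there is $H$ with the following property. If $\delta^{-t}p_t\ge H$ at a history $h$, then for the next $T$ periods consumption and log weights are within $\varepsilon$ of those in the limit problem started at $h$ with the current weights.*

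*(ii) There is a constant $G$, depending only on the economy, $\delta$, $\vartheta$, $\varepsilon$ and $w$, such that along every history,*

$$G^{-1}\max\{\delta^t,\Pi_{0,t}\}\le p_t\le G\max_{0\le s\le t}\delta^se^{\varepsilon(t-s)}\Pi_{s,t}.\tag{A.9}$$

**Proof.** (i) Divide all weights in the continuation problem by $p_t$. By (4), its initial weights lie in a compact set of positive vectors. The weight of a birth $r$ periods later is at most $\delta^r\vartheta_k/H$.

Suppose the claim fails along a sequence with $H\to\infty$. Pass to a subsequence on which the state is fixed and the initial weights converge. By (4) and (5), a further subsequence of the solutions converges pointwise. Its limit is sustainable, exhausts resources, has summable weights, and satisfies (2) and (3) for the limit problem. By Lemma 1 and Proposition 3(i), it is the unique solution of that problem.

The solutions of the corresponding limit problems converge to the same point, by the same argument. Only finitely many groups are alive within $T$ periods, so this is a contradiction.

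(ii) The lower bound follows from (A.6) and from Lemma 2(ii), comparing with the limit problem.

For the upper bound, take $H$ from Part (i) with $T=1$. Given $t$, let $s\le t$ be the earliest date such that $\delta^{-r}p_r\ge H$ for all $s\le r<t$. Either $s=0$ or $\delta^{-(s-1)}p_{s-1}<H$. By (A.6), $\delta^{-s}p_s\le\max\{p_0,C_\delta H\}$.

At each step from $s$ to $t$, the next weights are at most $e^\varepsilon$ times those given by the limit problem with the current weights. By Lemma 2 and induction, the weights at $t$ are at most $e^{\varepsilon(t-s)}$ times those of the limit problem started at $s$ with the date-$s$ weights. Hence $p_t\le Ce^{\varepsilon(t-s)}p_s\Pi_{s,t}$. ∎

**Proof of Proposition 4.** Write $x_t=\delta^{-t}(\lambda_i)_{i\text{ at }h_t}$ for the weights in current value. Let $x_t^s$ be the current-value weights at $t$ in the economy started at date $s\le t$ with initial weights $\vartheta$. Current-value weights are always at least $\vartheta$. By Lemma 2, $x_t^s$ therefore increases as $s\to-\infty$. Its limit $X_t$ is stationary, and by (4) its coordinates are all finite or all infinite.

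Suppose $X_0$ is finite. The solution with initial weights $x_0^s$ has current-value weights $x_t^s$ for $t\ge0$. By Lemma 2(ii), weights are continuous in positive initial weights. Hence the $X_t$, $t\ge0$, are the current-value weights of the solution with initial weights $X_0$, and are finite. The event that $X_t$ is finite is thus invariant up to a null set, and has probability zero or one.

*Case 1: $X_t$ is finite.* Let $c_t^*$ be the allocation of $e(z_t)$ that satisfies (2) with the weights $X_t$. It is stationary. Apply (6) to the positive initial weights $x_0$ and $X_0$. This gives $\sum_t\|c_t-c_t^*\|<\infty$ almost surely, and convergence in mean follows from boundedness. By Lemma 2(ii), $x_t$ stays within a fixed factor of $X_t$.

*Case 2: $X_t$ is infinite.* Set $c^*=\bar c$. Given $\varepsilon$, choose $T$ with $C\rho^T<\varepsilon$. By Lemma A2(i), Proposition 3(ii) and (4), there is $H$ such that

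$$\|x_t\|\ge H\ \Rightarrow\ \|c_{t+T}-\bar c_{t+T}\|\le2\varepsilon.\tag{A.10}$$

For $t\ge N$, Lemma 2 gives $x_t\ge x_t^{t-N}$. The events $\{\|x_t^{t-N}\|<H\}$ form a stationary ergodic sequence in $t$. Their probability is below $\varepsilon$ when $N$ is large. Since consumption is bounded, (A.10) gives convergence in mean. Together with Birkhoff's ergodic theorem, it also gives almost sure convergence of the time averages.

In both cases the conclusions survive conditioning on $z_0$, because each state has positive probability. The chain is mixing, so the conditional law of $(z_t,c_t^*)$ converges to its stationary law. This proves (i).

Suppose $\delta>\delta_1$, and choose $\varepsilon$ with $e^\varepsilon\delta_1<\delta$. Applying (A.9) to the economy started at $s$ gives

$$\|x_0^s\|\le G'\sup_{r\ge0}\,\delta^{-r}e^{\varepsilon r}\,\Pi_{-r,0},$$

with $G'$ independent of $s$. The right side is almost surely finite by (A.8). Case 1 therefore holds, which proves (ii).

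Suppose $\delta<\delta_1$. By (A.8) and (A.9), $\|x_t\|\to\infty$ almost surely from all initial weights. A finite stationary process cannot do this, so Case 2 holds. Then (A.10) gives almost sure convergence, which proves (iii). ∎

**Proof of Proposition 5.** (i) By (A.7) and (A.8), almost surely $\log\Pi_{s,t}=(t-s)\log\delta_1+o(t)$, uniformly in $0\le s\le t$. By (A.9), all limit points of $t^{-1}\log p_t$ lie between $\log\max\{\delta,\delta_1\}$ and $\log\max\{\delta,e^\varepsilon\delta_1\}$. Let $\varepsilon\to0$.

(ii) By Lemma 2(iii), it suffices to consider date 0. Taking expectations in (A.9) gives

$$G^{-1}\max\{\delta^T,\mathbb E\Pi_{0,T}\}\le\mathbb Ep_T\le G\sum_{s=0}^T\delta^se^{\varepsilon(T-s)}B_{T-s}.$$

Both $(\mathbb E\Pi_{0,T})^{1/T}$ and $B_T^{1/T}$ tend to $\delta_2<1$. Take $T$-th roots and let $\varepsilon\to0$. ∎

**Proof of Corollary 1.** Let $c_j$ now denote consumption as a share of output. Output cancels from the participation constraints, which become

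$$\sum_{j\succeq i}\mu_j\beta_j(\log c_j-\log b_j)\ge0.$$

The resource constraint is $\sigma_t+\sum_jm_jc_j\le1$.

Let $W_t$ be the sum, over groups $j$ alive at $t$, of $m_j\beta_j$ times the planner's weight on the root of $j$. The objective is the weighted utility of the shares plus $\mathbb E\sum_tW_t\log Y_t$. Moreover,

$$\log Y_{t+1}=\log a(z_{t+1})+\alpha\log\sigma_t+\alpha\log Y_t.\tag{A.11}$$

Up to a constant, the second part of the objective is therefore $\mathbb E\sum_t\theta_t^I\log\sigma_t$, where

$$\theta_t^I=\sum_{r\ge1}\alpha^r\,\mathbb E[W_{t+r}\mid h_t].$$

Investment thus enters as a type of unit mass that lives for one period, with logarithmic utility, outside value $\log\underline\sigma$ and weight $\theta_t^I$. The resulting exchange economy satisfies Assumption 2, because all the $b_j$ and $\underline\sigma$ can be scaled up slightly.

For $t\ge n-1$, the weight $\theta_t^I$ is $\delta^t$ times a positive function of $z_t$, and does not depend on the initial weights. From that date the problem is geometric, so Propositions 2 and 4 apply to the shares and to $\sigma_t$. Since $\alpha<1$ and $\sigma_t\ge\underline\sigma$, equation (A.11) carries both summability and convergence in mean over to $\log Y_t$. ∎
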